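\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\s{{\mathbb S}}
\def\O{{\mathscr O}}
\def\e{\varepsilon}
\def\0{{\underline 0}}
\def\mld{\operatorname{mld}}
\def\hmi{\operatorname{hmi}}
\def\CZ{\operatorname{CZ}}
\def\Pic{\operatorname{Pic}}
\def\codim{\operatorname{codim}}
\def\df{\operatorname{def}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

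\title{Isolated singularities with empty polar curve and\\ a local Landman--Ein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X,\0)$ be a normal isolated singularity of dimension $m+1\ge4$ whose generic polar curve is empty, so that its L\^e--Greuel number is zero. We show that the complex link of $X$ is a subcritical Stein domain. If the complex link has $b_1=0$ and torsion first Chern class, then $X$ is Cohen--Macaulay, its general hyperplane section $Y$ is terminal, and the cohomological dimension $\kappa$ of the complex link is even. If moreover the first Chern class is zero, then the minimal log discrepancy of $Y$ equals $m-\kappa/2$.

These are local forms of theorems of Landman and Ein on projective manifolds with small dual variety, and they require no homogeneity. As an application, the discriminant of a Cohen--Macaulay $\Q$-Gorenstein smoothing over a smooth base has pure codimension one when the fibers have dimension at most three. This bound is sharp.
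\end{abstract}

\section*{Introduction}

Let $f$ be a holomorphic function on a complex analytic germ $(X,\0)$. By the theorem of L\^e, Nu\~no-Ballesteros and Seade \cite{LNS}, the Milnor fiber $F_f$ is built from a thickened slice $F_{g,f}\times D^2$ by attaching Morse data. The pieces are counted by the polar curve of $(g,f)$, and their shapes are given by complex links. One would like to know how much of the singularity these data detect. The first case to examine is the one in which there is nothing to attach.

For an isolated complete intersection singularity the classical L\^e--Greuel formula settles this case. The polar number is a sum of two Milnor numbers, so it vanishes only at a smooth point. For other singularities it can vanish. The cone over a projective manifold $M$ has empty polar curve exactly when the dual variety of $M$ is not a hypersurface. Such manifolds are very special. If the dual variety has codimension $p+1\geq 2$, then $\dim M-p$ is even by Landman's theorem. If also $b_2(M)=1$, then Ein's work \cite{Ein} shows that $M$ is a Fano manifold of index $(\dim M+p+2)/2$. The proofs rest on the linear spaces along which hyperplanes touch $M$, and a general germ has no such spaces.

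We prove local counterparts of these theorems. Let $(X,\0)$ be a normal isolated singularity of dimension $m+1\ge4$, and let
\[
\Phi=(g,f)\colon (X,\0)\longrightarrow(\C^p\times\C,0),\qquad p\ge1,
\]
be a submersion outside $\0$. Its Milnor fiber $F=F_{g,f}$ has dimension $n=m-p$, and it is homotopy equivalent to the complex link of $X$. Let $\kappa\le n$ be its cohomological dimension and put $Y=f^{-1}(0)$.

Assume that $b_1(F)=0$ and that $c_1(F)$ is torsion. This holds, for instance, when $X$ is Gorenstein. We show that $\kappa$ is even and that the minimal log discrepancy of $Y$ satisfies
\[
\mld(Y,\0)\ \ge\ m-\frac n2 .
\]
When $c_1(F)=0$ we obtain the exact value
\[
\mld(Y,\0)\ =\ m-\frac{\kappa}{2}.
\]
Thus a birational invariant of the singularity can be read from the homotopy type of its complex link. It follows that such a map cannot be singular when $n\le3$, while the cone over the Grassmannian $G(2,5)$ gives a singular example with $n=4$. For cones we obtain Ein's lower bound on the index for line bundles which are only assumed to be ample.

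The proof has two steps. We first carry out the Morse theory of \cite{LNS} with plurisubharmonic functions, and find that $F_f$ is a subcritical Stein filling of the link of $Y$. For cones over embedded projective manifolds this is due to Biran and Jerby \cite{BJ}. We then use McLean's theorem \cite{McL}, which expresses the minimal discrepancy through the indices of closed Reeb orbits. McLean applied it to the standard contact sphere, which is our case $\kappa=0$. Our index computations follow the ideas of Yau \cite{Yau} and Cieliebak \cite{Cie}. Li and Zhou \cite{LZ} used the vanishing of symplectic homology in a similar way for compactifications of $\C^n$.

The results fall short of a topological characterization of smoothness. We do not decide whether a normal isolated singularity with contractible complex link is smooth. That question is a local form, for isolated singularities, of a problem of Fern\'andez de Bobadilla and Koll\'ar \cite{FK}; the counterexamples to their conjecture in \cite{CKSW} have non-isolated singularities. When the polar curve is empty, we answer the question for $n\le3$ and reduce it to a conjecture of Shokurov for larger $n$.

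Section~1 recalls what we use from contact topology. Section~2 describes the maps without polar curve, and Section~3 treats their Milnor fibers. Section~4 contains two estimates for Reeb orbits. The main theorem is proved in Section~5, and the applications are in Section~6.

\section{Preliminaries on links and discrepancies}

\subsection{The contact link of an isolated singularity}

Let $(Y,\0)$ be a normal isolated singularity of dimension $m\ge2$. Its link $L$ carries the contact structure $\xi$ of complex tangencies. One may define $(L,\xi)$ by any finite holomorphic map $(Y,\0)\to(\C^N,0)$ which is an immersion outside $\0$; see \cite{CNP}.

Let $\pi\colon Y'\to Y$ be a log resolution with exceptional divisors $E_i$ over $\0$. The class $c_1(\xi)$ is torsion if and only if $Y$ is \emph{numerically $\Q$-Gorenstein}, that is, $K_{Y'}\equiv_\pi\sum a_iE_i$ for some rational numbers $a_i$; see \cite[\S3]{McL}. The \emph{minimal log discrepancy} $\mld(Y,\0)$ is then the infimum of the numbers $a_i+1$ over all such resolutions. It equals $m$ at a smooth point. It is an integer if it is positive and $K_Y$ is Cartier.

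Suppose also that $b_1(L)=0$. A closed Reeb orbit $\gamma$ of a contact form $\alpha$ for $\xi$ then has a rational Conley--Zehnder index $\CZ(\gamma)$, computed with a trivialization of a power of $\det\xi$. Let $P_\gamma$ be the linearized return map on $\xi$, and set
\[
|\gamma|=\CZ(\gamma)-\tfrac12\dim\ker(P_\gamma-\mathrm{id})+m-3,
\qquad
\hmi(L)=\sup_\alpha\,\inf_\gamma|\gamma| .
\]
The shortest orbit of a generic ellipsoid in $\C^m$ has $\CZ=m+1$. If closed orbits $\gamma_j$ of forms $\alpha_j\to\alpha$ converge to $\gamma$, then $|\gamma|\le\liminf|\gamma_j|$; see \cite[\S4]{McL}.

\begin{theorem}[McLean {\cite[Theorem 1.1]{McL}}]\label{McLean}
Assume that $b_1(L)=0$ and that $c_1(\xi)$ is torsion. If $\mld(Y,\0)\ge1$, then $\hmi(L)=2\mld(Y,\0)-2$. If $\mld(Y,\0)<1$, then $\hmi(L)<0$.
\end{theorem}

Isolated singularities are algebraic by Artin's theorem. We therefore apply this statement, and the usual results of birational geometry, to analytic germs.

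\subsection{Subcritical domains}

A Weinstein domain $W$ of real dimension $2m$ is \emph{subcritical} if its Morse function has no critical point of index $m$. A homotopy of Weinstein structures does not change the contact boundary or the class $c_1$. The following two facts are in \cite[Chapter 14]{CE}. The second is Cieliebak's splitting theorem, whose proof constructs $V$ handle by handle.

\begin{theorem}\label{split}
Let $W$ be a subcritical Weinstein domain of dimension $2m\ge6$.
\begin{enumerate}
\item Let $\psi$ be a Morse function on $W$ with indices $\le m-1$, having $\partial W$ as regular maximal level. Then the given structure is homotopic to a Weinstein structure with Morse function $\psi$.
\item If all the indices of $W$ are $\le k$, then $W$ is deformation equivalent to the stabilization $V\times\C$ of a Weinstein domain $V$ of dimension $2m-2$ whose indices are $\le k$.
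\end{enumerate}
\end{theorem}

We also need symplectic homology, with coefficients in a field $\Bbbk$. Let $W$ be a Weinstein domain with $c_1(W)=0$ and simply connected boundary. A contact form $\alpha$ on $\partial W$ defines a domain $W_\alpha$ in the completion of $W$. For each $a>0$ which is not a period of $\alpha$ there is an exact sequence
\begin{equation}\label{SH}
SH^{+,<a}_{j+1}(W_\alpha)\longrightarrow H^{m-j}(W;\Bbbk)\longrightarrow SH^{<a}_j(W_\alpha).
\end{equation}
The second map commutes with the transfer maps $SH^{<a}(W_{\alpha})\to SH^{<a}(W_{\alpha'})$, defined for $\alpha'<\alpha$ \cite{Vit}. If $\alpha$ is nondegenerate, then $SH^{+,<a}$ is computed by a complex with two generators for each closed orbit $\gamma$ of period less than $a$. Their degrees are $\CZ(\gamma)$ and $\CZ(\gamma)+1$ \cite{CFHW}. If $W$ is subcritical, then $SH(W)=0$ \cite{Cie}, so the second map in \eqref{SH} is zero for large $a$.

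\section{Map-germs without polar curve}

Let $(X,\0)\subset(\C^N,\0)$ be a normal germ of dimension $m+1$ which is smooth outside $\0$. Let $\Lambda\subset T^*\C^N$ be the closure of the conormal bundle of $X\setminus\{\0\}$. It has pure dimension $N$. Its fiber $\Lambda_0$ over $\0$ is a proper algebraic cone in $T^*_\0\C^N$, and it describes the limits of tangent hyperplanes. We use the same letter for a function on $X$ and for a fixed extension to $\C^N$.

\begin{proposition}\label{uniform}
For a map-germ $\Phi\colon(X,\0)\to(\C^{p+1},0)$ with $p\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item $\Phi$ is a submersion on $X\setminus\{\0\}$;
\item $\lambda\cdot d\Phi(\0)\notin\Lambda_0$ for every nonzero $\lambda\in\C^{p+1}$;
\item there is $c>0$ such that $\|\lambda\cdot d\Phi(x)|_{T_xX}\|\ge c|\lambda|$ for all $\lambda$ and all $x\in X\setminus\{\0\}$ near $\0$.
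\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Lambda$ is closed and the unit sphere of $\C^{p+1}$ is compact, (2) implies (3). Clearly (3) implies (1).

Assume (1), and suppose that $h=\lambda\cdot\Phi$ has $\eta_0:=dh(\0)\in\Lambda_0$ for some $\lambda\ne0$. The function $h$ has no critical point on $X\setminus\{\0\}$. Hence $(\0,\eta_0)$ is an isolated zero of the map
\[
\Lambda\longrightarrow\C^N,\qquad (x,\eta)\longmapsto\eta-dh(x).
\]
As $\Lambda$ has pure dimension $N$, this map is open at $(\0,\eta_0)$. Choose a linear form $\ell$ such that $\eta_0+t\ell\notin\Lambda_0$ for small $t\neq0$. By openness, $h+t\ell$ has a critical point on $X\setminus\{\0\}$ which tends to $\0$ with $t$.

Let $\Phi_t$ be a deformation of $\Phi$ with $\lambda\cdot\Phi_t=h+t\ell$, and fix a small sphere $\s_\e$. For small $t\ne0$, the critical locus of $\Phi_t$ on $X\setminus\{\0\}$ has a point inside $\s_\e$ and no point on $\s_\e$. This locus is defined by the maximal minors of a $(p+1)\times(m+1)$ matrix, so each of its components has dimension at least $p\ge1$. By the Remmert--Stein theorem, its closure is analytic. We have found a compact analytic subset of positive dimension in an open ball, which is impossible.
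\end{proof}

\begin{definition}
The \emph{polar defect} of $(X,\0)$ is $\df(X,\0)=\codim\Lambda_0-1$.
\end{definition}

By the proposition, maps as in (1) exist exactly when $p\le\df(X,\0)$, and then a general linear map is one of them. In particular, the polar curve of a general pair of linear forms is empty if and only if the defect is positive.

\begin{example}\label{examples}
For the cone over a projective manifold, the polar defect is the dual defect. It equals $1$ for the Segre variety $\P^1\times\P^2$, $2$ for the Grassmannian $G(2,5)$, and $4$ for the spinor tenfold; see \cite{Ein}.
\end{example}

\begin{convention}\label{conv}
From now on $p\ge1$, and
\[
\Phi=(g,f)\colon(X,\0)\to(\C^p\times\C,0)
\]
is a submersion outside $\0$. We put $n=m-p$, $Y=f^{-1}(0)$ and $X_0=\Phi^{-1}(0)$. We denote by $L$ the link of $Y$, by $F_f$ the Milnor fiber of $f$, and by $F=F_{g,f}$ the Milnor fiber of $\Phi$.
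\end{convention}

Since $df(\0)\notin\Lambda_0$, the fiber $F_f$ is the complex link of $X$ at $\0$.

\section{Morse theory on the Milnor fiber}

Let $Y_s=f^{-1}(s)\setminus\{\0\}$. For $K\ge0$, consider the strictly plurisubharmonic function
\[
\rho_K(x)=|x|^2+K|g(x)|^2 .
\]
We shall fix $s$ and let $K$ tend to infinity. For this we need to control the boundary uniformly in $K$.

\begin{lemma}\label{regular}
For every small $\e>0$ there is $\delta>0$ such that $\e^2$ is a regular value of $\rho_K|_{Y_s}$ for all $|s|\le\delta$ and all $K\ge0$.
\end{lemma}

\begin{proof}
Along a real analytic arc starting at $\0$, the function $|x|^2$ is strictly increasing and $|g|^2$ is non-decreasing. By the Curve Selection Lemma, as in \cite[Corollary 3.4]{Mil}, we can choose $\e$ so that the following hold in $\B_\e\setminus\{\0\}$:
\begin{enumerate}
\item[(a)] no function $\rho_K$ with $K\ge0$ has a critical point on $Y_0$;
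\item[(b)] $|x|^2$ has no critical point on $X_0$.
\end{enumerate}
We may also assume that $|g|\le C|x|$ on $\B_\e$ for some constant $C$, and that Proposition \ref{uniform}(3) holds there. The latter gives, for $\mu\in\C^p$,
\[
\|\mu\cdot dg|_{T_xY_s}\|=\min_{\lambda\in\C}\|(\mu\cdot dg+\lambda\,df)|_{T_xX}\|\ge c|\mu| .
\]
At a critical point $x$ of $\rho_K|_{Y_s}$ one has
\begin{equation}\label{crit}
\bar x\cdot dx+\mu\cdot dg=0\ \text{ on }T_xY_s,\qquad\text{where }\mu=K\,\overline{g(x)} .
\end{equation}
Hence $|\mu|\le|x|/c$, and $\rho_K(x)=|x|^2+|\mu|\,|g(x)|\le(1+C/c)|x|^2$.

Suppose the lemma fails. Then there are $s_j\to0$, $K_j\ge0$ and critical points $x_j\in Y_{s_j}$ with $\rho_{K_j}(x_j)=\e^2$. By the estimates above, the $x_j$ stay away from $\0$ and the vectors $\mu_j$ are bounded. After passing to a subsequence, $x_j\to x\in Y_0\cap\B_\e$ and $\mu_j\to\mu$, and the first equation in \eqref{crit} holds on $T_xY_0$. If $(K_j)$ has a bounded subsequence, this contradicts (a). Otherwise $g(x)=0$, and restricting the equation to $T_xX_0$ contradicts (b).
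\end{proof}

\begin{theorem}\label{subcritical}
The Milnor fiber $F_f$ carries a Weinstein structure with contact boundary $L$ and with all indices $\le n=m-p$. In particular it is subcritical. The inclusion $F\subset F_f$ is a homotopy equivalence which identifies the first Chern classes.
\end{theorem}

\begin{proof}
Fix a small $s\ne0$ and put $W_K=Y_s\cap\{\rho_K\le\e^2\}$, so that $W_0=F_f$. By Lemma \ref{regular}, the $W_K$ form a smooth family of Stein domains containing $F$. By the same lemma and Gray's stability theorem, their boundaries are contactomorphic to $L$. It is therefore enough to study $W_K$ for one large value of $K$.

Choose $\e'$ slightly larger than $\e$ and put $F'=\Phi^{-1}(0,s)\cap\B_{\e'}$. As $s$ is small, the fiber $\Phi^{-1}(0,s)$ is transverse to $\s_\e$ and to $\s_{\e'}$. Ehresmann's theorem gives, for a small ball $\D\subset\C^p$, a diffeomorphism
\[
\theta\colon F'\times\D\longrightarrow Y_s\cap\B_{\e'}\cap g^{-1}(\D)
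\]
with $g(\theta(y,z))=z$ and $\theta(y,0)=y$. Put $z=w/\sqrt K$ with $|w|\le\e'$. For large $K$, the coordinates $(y,w)$ cover $W_K$, and
\[
\rho_K=|\theta(y,w/\sqrt K)|^2+|w|^2 .
\]
As $K\to\infty$, this function converges in the $C^2$ topology to $\rho_\infty=|y|^2+|w|^2$.

The number $\e^2$ is a regular value of $\rho_\infty$, and $\{\rho_\infty\le\e^2\}$ deformation retracts onto $F$. So $F\subset W_K$ is a homotopy equivalence for large $K$. The normal bundle of $F$ in $W_K$ is trivialized by $dg$, so the first Chern classes agree.

The function $|y|^2$ is strictly plurisubharmonic on the $n$-dimensional complex manifold $F'$. At each of its critical points, its Hessian is therefore positive definite on a real subspace of dimension $n$. Hence the Hessian of $\rho_\infty$ at each critical point is positive definite on a subspace of real codimension $n$. The same holds for every function which is $C^2$-close to $\rho_\infty$. A small Morse perturbation of $\rho_K$ is thus strictly plurisubharmonic and has all its indices $\le n$.
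\end{proof}

\begin{corollary}\label{lefschetz}
Assume $m\ge3$, and let $L_X$ be the link of $X$. Then $F$, $L$ and $L_X$ are connected. They have the same fundamental group and the same cohomology in degrees $\le2$.
\end{corollary}

\begin{proof}
By the dual handle decomposition, $F_f$ is obtained from $L$ by attaching cells $e$ of dimension at least $2m-n\ge4$. The Milnor fibration of $f$ presents $L_X$ as an open book with page $F_f$. So $L_X$ is obtained from $F_f$ by attaching the cells $e\times[0,1]$. Finally, $L_X$ is connected because $X$ is normal.
\end{proof}

\section{Closed Reeb orbits on the link}

In this section $W$ is a subcritical Weinstein domain of dimension $2m\ge6$ such that $b_1(W)=0$ and $c_1(W)$ is torsion.

\begin{lemma}\label{lower}
If all the indices of $W$ are $\le k$, then $\hmi(\partial W)\ge2m-2-k$.
\end{lemma}

\begin{proof}
By Theorem \ref{split}(2) we may work in $\widehat V\times\C$, where $\widehat V$ is the completion of a Weinstein domain with indices $\le k$. Choose its Morse function $h>0$ equal to the radial coordinate on the cylindrical end. For small $\sigma>0$, the hypersurface
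\[
\Sigma=\{H=1\},\qquad H(x,z)=\sigma h(x)+\pi|z|^2,
\]
is transverse to the Liouville field and encloses the skeleton. It is therefore contactomorphic to $\partial W$. Its Reeb orbits are reparametrized orbits of the Hamiltonian flow
\[
(x,z)\longmapsto(\psi_{\sigma t}(x),e^{2\pi it}z),
\]
where $\psi_t$ is the Hamiltonian flow of $h$. We compute indices with the product of $dz$ and a trivialization of a power of the canonical bundle of $\widehat V$. We choose the latter invariant, up to scale, under the Liouville flow on the end.

Consider first an arbitrary closed orbit $\gamma$, of Hamiltonian period $T$. Along $\Sigma$, the ambient tangent bundle is the sum of $\xi$ and the trivial plane spanned by the Hamiltonian and Liouville fields. The linearized flow preserves $T\Sigma$ and the Hamiltonian field. So the mean index of $\gamma$ in $\xi$ equals its mean index in $\widehat V\times\C$.

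The factor $\C$ contributes $2T$ to this mean index. The contribution of $\widehat V$ is at most $C\sigma T$ in absolute value, with $C$ independent of $\sigma$ and $\gamma$. Indeed, on the end $\psi_t$ commutes with the Liouville flow, so the rotation speed of its linearization is bounded on all of $\widehat V$. The number $|\gamma|$ differs from the mean index by a quantity bounded in terms of $m$. Hence there is $T_1$ such that
\[
|\gamma|\ge2m\qquad\text{whenever }T\ge T_1\text{ and }C\sigma\le1 .
\]

The periods of the nonconstant closed orbits of $\psi_t$ have a positive lower bound, since $V$ is compact and $\psi_t$ is a Reeb flow on the end. Thus, for small $\sigma$, an orbit $\gamma$ with $T<T_1$ lies over a critical point $x$ of $h$. It then has $z\ne0$, and $T$ is a positive integer. Along it $\xi=T_xV$, and the linearized flow is generated by the small nondegenerate quadratic form $\sigma\operatorname{Hess}_xh$. The rotation of $z$ changes the trivialization by $T$ turns. So $\gamma$ is nondegenerate, and
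\[
\CZ(\gamma)=2T+(m-1)-\operatorname{ind}_xh\ \ge\ m+1-k .
\]
In all cases $|\gamma|\ge2m-2-k$.
\end{proof}

\begin{lemma}\label{upper}
If $W$ is simply connected and $H^k(W;\Bbbk)\ne0$ for some field $\Bbbk$, then $\hmi(\partial W)\le2m-2-k$.
\end{lemma}

\begin{proof}
The boundary is simply connected. Moreover $H^2(W;\Z)$ is torsion free, so $c_1(W)=0$.

Let $\alpha$ be any contact form on $\partial W$. Choose nondegenerate forms $\alpha_j<2\alpha$ which converge to $\alpha$ in the $C^\infty$ topology. Take a generic $a$ so large that the second map in \eqref{SH} vanishes for $W_{2\alpha}$. By transfer, it vanishes for every $W_{\alpha_j}$. Hence
\[
SH^{+,<a}_{m-k+1}(W_{\alpha_j})\ne0 .
\]
So $\alpha_j$ has a closed orbit $\gamma_j$ of period less than $a$ with $\CZ(\gamma_j)\le m-k+1$, that is, with $|\gamma_j|\le2m-2-k$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a closed orbit $\gamma$ of $\alpha$. By semicontinuity, $|\gamma|\le2m-2-k$.
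\end{proof}

\section{The discrepancy formula}

We keep Convention \ref{conv}, and we assume in this section that $m\ge3$. Consider the following topological condition:
\begin{equation}\label{H}
b_1(F)=0\quad\text{and}\quad c_1(F)\text{ is torsion.}
\end{equation}

\begin{remark}\label{whenH}
Condition \eqref{H} holds if $b_1(F)=b_2(F)=0$. It also holds if $X$ is Cohen--Macaulay and $\Q$-Gorenstein. In that case $Y$ is normal, so $b_1(F_f)=0$ by the theorem of Greuel and Steenbrink \cite{GS}. Moreover $c_1(F)$ is the restriction of the torsion class $c_1(X\setminus\{\0\})$.
\end{remark}

\begin{definition}
The \emph{cohomological dimension} $\kappa$ of $F$ is the largest integer $k$ such that $H^k(F;\mathcal M)\ne0$ for some local system $\mathcal M$ of abelian groups.
\end{definition}

One has $\kappa\le n$ because $F$ is Stein. If $F$ is simply connected, then $\kappa$ is the top degree of $H^*(F;\Z)$.

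\begin{theorem}\label{main}
Assume that $m\ge3$ and that \eqref{H} holds. Then:
\begin{enumerate}
\item $Y$ is normal and $\Q$-Gorenstein, and
\[
\mld(Y,\0)\ge m-\frac n2\ge2 .
\]
In particular $Y$ is terminal. Moreover, $X$ is Cohen--Macaulay and $\pi_1(F)$ is finite.
\item The integer $\kappa$ is even.
\item If $c_1(F)=0$, then $K_Y$ is Cartier and
\[
\mld(Y,\0)=m-\frac\kappa2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W=F_f$, with the structure given by Theorem \ref{subcritical}. Write $X^*=X\setminus\{\0\}$ and $Y^*=Y\setminus\{\0\}$, for small Stein representatives.

(1) Let $Y^\nu$ be the normalization of $Y$. It has link $L$. By Corollary \ref{lefschetz}, $L$ is connected, $b_1(L)=0$ and $c_1(\xi)$ is torsion. Lemma \ref{lower} gives $\hmi(L)\ge2m-2-n>0$. By Theorem \ref{McLean},
\[
\mld(Y^\nu,\0)\ge m-\frac n2\ge\frac{m+1}2\ge2 .
\]

Let $\pi\colon Y'\to Y^\nu$ be a log resolution with $K_{Y'}\equiv_\pi\sum a_iE_i$. The divisor $R=\sum\lceil a_i\rceil E_i$ is effective and exceptional. The Kawamata--Viehweg vanishing theorem gives $\mathbf R\pi_*\O_{Y'}(R)=\O_{Y^\nu}$. Hence $\O_{Y^\nu}\to\mathbf R\pi_*\O_{Y'}$ has a left inverse. By \cite{Kov}, $Y^\nu$ has a rational singularity, and so it is Cohen--Macaulay.

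Since $m\ge3$, it follows that $H^1(Y^*,\O)=0$. By the exponential sequence,
\begin{equation}\label{pic}
\Pic(Y^*)\hookrightarrow H^2(L;\Z)=H^2(F;\Z).
\end{equation}
Thus the canonical class of $Y^\nu$ is $\Q$-Cartier, and it is Cartier if $c_1(F)=0$.

Next consider the exact sequence
\[
H^0(X^*,\O)\to H^0(Y^*,\O)\to H^1(X^*,\O)\xrightarrow{\ f\ }H^1(X^*,\O)\to0 .
\]
The module $H^1(X^*,\O)$ has finite length, because $X^*$ is smooth of dimension at least $3$. It vanishes by Nakayama's lemma. As $X$ is normal, we obtain $\O_{X,\0}/(f)=\O_{Y^\nu,\0}$. So $Y$ is normal and $X$ is Cohen--Macaulay. Finally, $\pi_1(F)=\pi_1(L)$ is finite, since log terminal singularities have finite local fundamental group \cite{Bra}.

(2) Let $\widetilde W$ be the universal cover of $W$. It is a subcritical Weinstein domain. Its boundary is the link of a normal isolated singularity $\widetilde Y$, with a finite map to $Y$ which is \'etale outside $\0$. By \cite[Proposition 5.20]{KM},
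\begin{equation}\label{cover}
\mld(Y,\0)\le\mld(\widetilde Y,\0).
\end{equation}
The link of $\widetilde Y$ is simply connected, so its index one cover is trivial. Thus $K_{\widetilde Y}$ is Cartier and $\mld(\widetilde Y,\0)$ is an integer.

The functor $H^\kappa(W;-)$ is right exact and commutes with direct sums. Hence
\[
H^\kappa(\widetilde W;\Z)=H^\kappa(W;\Z[\pi_1W])\ne0,
\]
and $\widetilde W$ has no cohomology in higher degrees. So $H^\kappa(\widetilde W;\Bbbk)\ne0$ for some field $\Bbbk$. Lemma \ref{upper} and Theorem \ref{McLean} give
\begin{equation}\label{up}
\mld(\widetilde Y,\0)\le m-\frac\kappa2 .
\end{equation}

We now improve the Morse function of $W$. There are three cases.

If $\kappa\le1$, then $\widetilde W$ is contractible. The finite group $\pi_1(W)$ acts freely on it, so it is trivial and $\kappa=0$. By the $h$-cobordism theorem, $W$ is a ball. It has a Morse function whose only critical point is a minimum.

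If $\kappa\ge3$, put $r=2m-1-\kappa\le2m-4$. Poincar\'e duality gives $H_i(\widetilde W,\partial\widetilde W)=0$ for $i\le r$. Since $\pi_1(\partial W)=\pi_1(W)$, the pair $(W,\partial W)$ is $r$-connected. By Wall's theorem \cite{Wall}, a compact connected manifold of dimension at least $r+4$ which is $r$-connected relative to its boundary is built on that boundary without handles of index $\le r$. The dual decomposition gives a Morse function on $W$ with indices $\le\kappa$.

If $\kappa=2$, the same argument with $r=2m-4$, or Theorem \ref{subcritical} when $n=2$, gives a Morse function with indices $\le\min(3,n)$.

In each case the indices are at most $n\le m-1$. We apply Theorem \ref{split}(1), Lemma \ref{lower} and Theorem \ref{McLean}, and obtain
\begin{equation}\label{down}
\mld(Y,\0)\ge m-\frac\kappa2\ \text{ if }\kappa\ne2,
\qquad
\mld(Y,\0)\ge m-\frac32\ \text{ if }\kappa=2 .
\end{equation}
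For $\kappa\ne2$, the inequalities \eqref{cover}, \eqref{up} and \eqref{down} are therefore all equalities. Since $\mld(\widetilde Y,\0)$ is an integer, $\kappa$ is even.

(3) By \eqref{pic}, $K_Y$ is Cartier. We have just proved the formula for $\kappa\ne2$. For $\kappa=2$, the integer $\mld(Y,\0)$ lies between $m-3/2$ and $m-1$, so it equals $m-1$.
\end{proof}

\begin{example}
Let $X$ be the cone over $G(2,5)$, so that $m=6$ and $n=4$. Then $Y$ is the cone over a Fano manifold of index $4$, so $\mld(Y,\0)=4$ and $\kappa=4$. For the spinor tenfold one has $m=10$, $n=6$, $\mld(Y,\0)=7$ and $\kappa=6$. In both cases the bound $m-n/2$ is attained.
\end{example}

Base change carries the lower bounds down to the special fiber.

\begin{theorem}\label{fiber}
Assume that \eqref{H} holds and that $n\ge2$. Then $X_0$ is normal and $\Q$-Gorenstein, and $\mld(X_0,\0)\ge n/2$. If $c_1(F)=0$, then $X_0$ is Gorenstein and $\mld(X_0,\0)\ge n-\kappa/2$.
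\end{theorem}

\begin{proof}
Since $X$ is Cohen--Macaulay, so is $X\cap\{g_2=\dots=g_p=0\}$. This germ has an isolated singularity, hence it is normal. We replace $X$ by it, so that $p=1$ and $m=n+1$. Now $X_0$ is a normal Cartier divisor in $Y$, and the assertions on its canonical class follow by adjunction.

Let $E$ be a divisor over $X_0$ with center $\0$ and log discrepancy $a$. Choose a log resolution of $(Y,X_0)$ which is an isomorphism outside $\0$, and such that $E$ appears on the strict transform $S$ of $X_0$. Then $E$ is a component of $S\cap E_1$ for an exceptional divisor $E_1$. By adjunction, $E_1$ has log discrepancy $a$ for the pair $(Y,X_0)$.

Let $e$ be the order of $g$ along $E_1$, and put
\[
X_e=\{(x,u)\in X\times\C\mid g(x)=u^e\},\qquad Y_e=X_e\cap f^{-1}(0).
\]
The map $(u,f)\colon X_e\to\C^2$ is a base change of $\Phi$. So it is a submersion outside the origin, and its Milnor fiber is again $F$. The germ $X_e$ is Cohen--Macaulay with an isolated singularity, hence normal. Therefore Theorem \ref{main} applies to $Y_e$.

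The finite map $Y_e\to Y$ pulls $K_Y+X_0$ back to $K_{Y_e}+\{u=0\}$. A divisor $E'$ over $Y_e$ lying above $E_1$ is unramified over $E_1$, and $u$ has order $1$ along it. So $E'$ has log discrepancy $a$ for the pair $(Y_e,\{u=0\})$, and $a+1$ for $Y_e$. Hence $a\ge\mld(Y_e,\0)-1$, and both bounds follow from Theorem \ref{main}.
\end{proof}

\section{Applications}

\subsection{Fibers of dimension at most three}

\begin{corollary}\label{low}
Assume that $X$ is Cohen--Macaulay and $\Q$-Gorenstein, or that $m\ge3$ and \eqref{H} holds. If $n\le3$, then $X$ is smooth and $\Phi$ is a submersion at $\0$.
\end{corollary}

\begin{proof}
In both cases $X$ is Cohen--Macaulay, so $\Phi$ is flat. It suffices to show that $X_0$ is smooth. For $n=0$ this is the purity of the branch locus. For $n=1$ we have $b_1(F)=0$, by hypothesis or by the argument of Remark \ref{whenH}. Then $X_0$ is a reduced curve with Milnor number zero, so it is smooth \cite{BG}.

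Let $n=2$ or $3$, and suppose first that $F$ is simply connected. Then $c_1(F)=0$, and $\kappa\le2$ because $\kappa$ is even. By Theorem \ref{fiber}, $X_0$ is a canonical surface or a Gorenstein terminal threefold. In either case it is a hypersurface germ \cite[\S4.2 and \S5.3]{KM}. Hence $Y$ is a complete intersection. By \cite{Mil,Hamm}, $F$ is a bouquet of $n$-spheres and $F_f$ is a bouquet of $m$-spheres, up to homotopy. These spaces are homotopy equivalent and $m>n$. So $\mu(X_0,\0)=0$ and $X_0$ is smooth.

In general, $\pi_1(L_X)=\pi_1(F)$ is finite. We apply the previous case to the normal germ defined by the universal cover of $X\setminus\{\0\}$. It shows that the universal cover of $F$ is contractible. Hence $\pi_1(F)$ is trivial.
\end{proof}

In particular, a Gorenstein isolated singular point of dimension between $2$ and $5$ always has a non-empty generic polar curve. A general hyperplane section of the cone over $G(2,5)$ shows that this fails in dimension $6$.

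\subsection{Purity of the discriminant}

\begin{corollary}
Let $\pi\colon(\mathcal X,\0)\to(S,0)$ be a flat map-germ with $S$ smooth and $\mathcal X$ Cohen--Macaulay and $\Q$-Gorenstein. Assume that the special fiber has an isolated singular point and dimension at most $3$, and that the general fiber is smooth. Then the discriminant of $\pi$ has pure codimension one.
\end{corollary}

\begin{proof}
Suppose that a component has codimension $p+1\ge2$. At a general point of it, take a smooth transversal $T$ of dimension $p+1$ which meets the discriminant only there. The germ of $\pi^{-1}(T)$ at a singular point of the fiber is Cohen--Macaulay, normal and $\Q$-Gorenstein. Its map to $T$ is a submersion outside that point. This contradicts Corollary \ref{low}.
\end{proof}

The cone over $G(2,5)$, mapped to $\C^3$ by general linear forms, shows that the statement fails for fibers of dimension $4$. The cone over $\P^1\times\P^2$, mapped to $\C^2$, shows that it fails for surfaces if $\mathcal X$ is not $\Q$-Gorenstein.

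\subsection{Linear systems without singular members}

\begin{corollary}
Let $M$ be a projective manifold of dimension $m\ge3$ with $b_2(M)=1$, and let $A$ be an ample line bundle. Assume that $|A|$ contains a linear system of dimension $p\ge1$ all of whose members are smooth, and let $D$ be one of them. Then $A$ generates $\Pic(M)$, and $-K_M=rA$ with
\[
r=m+1-\frac{\kappa}{2}\ \ge\ \frac{m+p+2}{2},
\]
where $\kappa$ is the cohomological dimension of $M\setminus D$.
\end{corollary}

\begin{proof}
Write $c_1(M)=r\,c_1(A)$ with $r\in\Q$, and let $X$ be the normal affine cone over $(M,A)$. The linear system defines a map $\Phi\colon X\to\C^{p+1}$. It is a submersion outside the vertex, because every member is smooth. Choose the last coordinate $f$ to define $D$. Then $F_f$ is homotopy equivalent to $M\setminus D$.

Since $b_2(M)=1$, we have $b_1(M\setminus D)=b_1(M)=0$, and the first Chern class of $M\setminus D$ is torsion. By Theorem \ref{main}, $Y$ is normal and terminal. It is thus the normal cone over $(D,A|_D)$, and $\mld(Y,\0)=r-1$. Part (1) of the theorem gives the inequality.

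So $M$ is Fano, and $A$ is $k$ times the ample generator of $\Pic(M)$. The index $kr$ is at most $m+1<2r$, hence $k=1$. Then $r$ is an integer and $c_1(F)=0$. Part (3) gives the equality.
\end{proof}

No assumption on the base points of $|A|$ is needed. When $A$ is very ample and $p$ is the dual defect, Ein's theorem says that the inequality is an equality.

\subsection{A remark on contractible complex links}

Suppose that $m\ge3$, that the polar curve of $X$ is empty, and that its complex link is contractible. If $n\le3$, then $X$ is smooth by Corollary \ref{low}. If $n\ge4$, Theorems \ref{main} and \ref{fiber} give
\[
\mld(Y,\0)=\dim Y,\qquad \mld(X_0,\0)\ge\dim X_0 .
\]
Landi \cite{Lan} has recently proved that the minimal log discrepancy never exceeds the dimension, so both values are maximal. Shokurov's conjecture that equality characterizes smooth points would then imply that $X$ is smooth. We do not prove that conjecture here.

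Two further questions remain. Is $\kappa=n$ whenever \eqref{H} holds and $p=\df(X,\0)$, as it is for the cones above? And does a contractible complex link force the polar curve to be empty?

\end{document}
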